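\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Exp}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{A Short Proof of the Combinatorial $\tilde O(m^{3/2})$ Bound\\ for the Min-Cost Flow Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Becker and Karrenbauer that min-cost flows can be computed in $\tilde O(m^{3/2})$ time with field operations and comparisons only. The time bound improves by a factor of $\log n$ along the way. The proof has three parts:
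(1) A star of expensive arcs makes half of the capacity vector a feasible flow.
(2) Starting there, we repeat a single step. It pushes flow around a random number of random cycles of a low-stretch spanning tree and keeps the outcome if one inequality holds. A telescoping sum shows that this happens at least half of the time.
(3) The last flow is rounded to an optimal one, digit by digit.
We need no dual iterates, no convergence theorem for electrical flow solvers, no crossover and no max-flow computation. Only the tree and a data structure for its paths are imported.
\end{abstract}

\section{Introduction}

Min-cost flow is a basic problem of combinatorial optimization, and for a long time the best algorithms for it worked with paths, cycles and scaling. These methods need at least quadratic time in the worst case, even on sparse graphs. Daitch and Spielman~\cite{DS} reached $\tilde O(m^{3/2})$ by numerical means, running an interior point method on top of a fast solver for linear systems.\footnote{The notation $\tilde O$ suppresses powers of the logarithms of $n$ and of the numbers in the input.} Becker and Karrenbauer~\cite{BK} then obtained the same bound with an algorithm that is \emph{combinatorial} in the following sense: it computes with rationals, using only addition, subtraction, multiplication, division and comparison. We adopt this meaning of the word and, as they do, measure time by the number of such operations.

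Their proof analyzes primal and dual steps of a potential reduction method. It finds each step by an electrical flow computation of inverse polynomial accuracy, for which it quotes the convergence theory of Kelner, Orecchia, Sidford and Zhu~\cite{KOSZ}. Before this come a shortest path computation, the removal of capacities and the construction of a primal-dual starting pair. After it come a crossover to integral potentials and the max-flow algorithm of Goldberg and Rao~\cite{GR}.

In this paper, we show that all of these can be left out. We maintain only a flow strictly between its bounds and a number $t$. Each arc has a price, which is $t$ times its cost plus a term that repels the flow from the bounds. We keep the prices around all cycles nearly balanced while $t$ grows by factors of $1+\Theta(1/\sqrt m)$. Once $t\ge 4m$, the flow is within $1/2$ of the optimal cost.

The main saving is in how balance is restored. The imbalance is a constant to begin with, and we only have to make it a smaller constant. A push around a random cycle of a spanning tree lowers a nonnegative energy, in expectation, by an amount proportional to the squared imbalance. Since the energy starts below a constant, the imbalance must be small at most moments of a long enough sequence of pushes. So we stop at a random moment and test. Neither the optimal electrical flow nor the central path enters the argument.

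\subsection{Other Related Work}

Let $C$ be the largest absolute cost, $U$ the largest capacity, and $\gamma:=\max\{C,U\}$. The classical algorithms, such as double scaling with its $O(nm\log\log U\log(nC))$ bound, are treated in~\cite{AMO}. Wallacher and Zimmermann~\cite{WZ} gave an early interior point method that works with cycles. Closest to our work, besides~\cite{BK}, is the algorithm of Becker, Karrenbauer and Mehlhorn~\cite{BKM}, which already combines path following with pushes around random tree cycles. It maintains a primal-dual pair on a minor of the network, and it ends with a perturbation argument and the crossover of~\cite{BK}. In return it bounds the size of all numbers, which neither~\cite{BK} nor the present paper does.

Asymptotically faster algorithms are now known. Chen et al.~\cite{CKL} achieved almost-linear time, and Kyng et al.~\cite{KMPS} recently simplified that approach. These algorithms rest on recursive dynamic data structures that are much more involved than anything needed here. Sch\"atzle et al.~\cite{SMKP} implement a primal barrier method on the cycles of a single tree, with a heuristic data structure and an experimental evaluation. Haeupler, Jiang and Saranurak~\cite{HJS} avoid interior point methods altogether. Their bound of $n^{2+o(1)}$ does not imply $\tilde O(m^{3/2})$ on sparse graphs.

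\subsection{Our Contribution}

We prove the main theorem of~\cite{BK}, with $\log^2 n$ in place of its $\log^3 n$.

\begin{theorem}\label{thm:main}
The min-cost flow problem has a combinatorial algorithm whose answer is always correct and whose running time is
\[
O\big(m^{3/2}(\log\gamma+\log n)\log^2 n\,\log\log n\big)
\]
with probability at least $1-2e^{-\sqrt n}$.
\end{theorem}

The proof consists of the following parts, each of which has known ancestors.
\begin{enumerate}
\item Section~\ref{sec:round} makes a flow integral without raising its cost. The procedure is Cohen's~\cite{Cohen}. It also serves as the last step in~\cite{SMKP}.
\item Section~\ref{sec:path} finds a flow within $1/2$ of the optimal cost. Lemmas~\ref{lem:push} and~\ref{lem:step} analyze one round and Lemma~\ref{lem:gap} the stopping rule. The last two are the classical estimates for the logarithmic barrier method (see~\cite{RV}, and~\cite{AMV} for a treatment in the cycle space), in a form that needs only algebra. The pushes, their distribution and the formula for the energy decrease are from~\cite{KOSZ}. Stopping at a random time is a device from stochastic optimization~\cite{GL}.
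\item Section~\ref{sec:init} supplies the starting flow, using the star construction of van den Brand et al.~\cite{BLL}. We use the star a second time to cut the final flow down to finitely many binary digits.
\end{enumerate}
What we add is the way these pieces are joined, in particular Lemma~\ref{lem:push}, which takes the place of an electrical flow solver and saves the logarithm. Apart from textbook material, we quote two results about trees, Facts~\ref{fact:tree} and~\ref{fact:ds}. Both are also used in~\cite{BK}, and we account for their running time in the same way.

\subsection{The Min-Cost Flow Problem}

An instance consists of a directed graph $G=(V,E)$ with $n$ nodes and $m$ arcs, demands $b\in\ZZ^V$ with $\ones^Tb=0$, costs $c\in\ZZ^E$ and positive integer capacities $u$. Let $A$ be the incidence matrix, so that $(Ax)_v$ is the inflow minus the outflow of $x$ at $v$. A flow $x$ is \emph{feasible} if $Ax=b$ and $0\le x\le u$. We must find a feasible flow of least cost $c^Tx$ or report that none is feasible. A feasible instance has an integral optimal flow~\cite{AMO}. Infinite capacities are treated in Section~\ref{sec:init}.

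A \emph{circulation} is a vector $h\in\RR^E$ with $Ah=0$, and its entries may have either sign. Adding a vector $A^Ty$ to a vector of prices does not change the price of any circulation. Loops and isolated nodes are trivial to remove, so we exclude them from the input, and then $n\le 2m$. As in~\cite{BK}, we do not distinguish between $\log m$ and $\log n$.

\section{Rounding to the Optimum}\label{sec:round}

Since costs are integers, an integral feasible flow that misses the optimal cost by less than $1$ is optimal. We therefore want to make a flow integral at no extra cost. If its values have finitely many binary digits, Algorithm~\ref{alg:round} does so by removing the digits one at a time, starting from the last.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{$x\ge0$ with $Ax=b$, each $x_a$ given by its integer part and $k\ge1$ binary digits.}
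\Output{An integral flow of no greater cost.}
\For{$j=k,k-1,\dots,1$}{
 Partition the arcs for which $2^jx_a$ is odd into cycles, ignoring arc directions.\;
 Push $2^{-j}$ units around each cycle, in a direction that does not raise the cost.\;
}
\Return $x$\;
\caption{Rounding}\label{alg:round}
\end{algorithm}

\begin{theorem}[Cohen~\cite{Cohen}]\label{thm:round}
In $O(k(m+n))$ time, Algorithm~\ref{alg:round} returns an integral $\hat x$ with $A\hat x=b$, $c^T\hat x\le c^Tx$ and $\lfloor x_a\rfloor\le\hat x_a\le\lceil x_a\rceil$ for all $a$.
\end{theorem}

\begin{proof}
Suppose that $2^jx$ is integral at the start of iteration $j$. As $2^jb_v$ is even, every node $v$ meets an even number of arcs with $2^jx_a$ odd. These arcs therefore split into cycles, which we find in linear time by walking along them. The two directions of a cycle have opposite costs, so one of them does not raise the cost. The pushes make every odd value even, so $2^{j-1}x$ becomes integral. Only non-integral values change, and they move to a neighboring multiple of $2^{-j}$, so no value passes an integer.

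The parities are read from the binary digits. Updating the digits takes $O(k)$ time per arc in total, because a digit that is cleared by a push or a carry stays zero.
\end{proof}

\section{Combinatorial Path Following Algorithm}\label{sec:path}

In this section, we assume that $G$ is connected, that $m\ge n$, and that $u/2$ is a feasible flow. Call a feasible flow $x$ \emph{interior} if the quantities $p_a:=x_a$ and $q_a:=u_a-x_a$ are all positive. For such a flow and $t>0$, define
\[
\beta_a:=\frac1{q_a}-\frac1{p_a},\qquad
g:=tc+\beta,\qquad
r_a:=\frac1{p_a^2}+\frac1{q_a^2},\qquad
\|z\|_x^2:=\sum_{a\in E}\frac{z_a^2}{r_a},
\]
and let $R:=\diag(r)$. We call $g_a$ the \emph{price} and $r_a$ the \emph{resistance} of $a$. Pushing a small circulation $h$ changes the prices to about $g+Rh$. Indeed, $g$ and $R$ are the gradient and the Hessian of $tc^Tx-\sum_a\ln(p_aq_a)$, although we never use this function.

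\begin{definition}
The pair $(x,t)$ is \emph{balanced} if $x$ is interior and $\|g-A^Ty\|_x\le 1/10$ for some $y\in\RR^V$.
\end{definition}

The algorithm keeps its pair balanced. The vector $y$ is needed only in the analysis.

\subsection{Trees and Cycles}

Let $T$ be a rooted spanning tree, and let $P_v\in\{0,\pm1\}^E$ be the unit flow in $T$ from the root to $v$. For an arc $a=(v,w)$ with unit vector $e_a$, put
\[
\chi_a:=e_a+P_v-P_w,\qquad \rho_a:=\chi_a^TR\chi_a .
\]
If $a\in T$, then $\chi_a=0$. Otherwise $\chi_a$ is the unit circulation around the cycle that $a$ closes in $T$, and $\rho_a$ is the total resistance of that cycle. The \emph{imbalance} of a circulation $h$ is the vector $\Delta(h)$ of cycle prices
\[
\Delta_a(h):=\chi_a^T(g+Rh).
\]
By the definition of $\chi_a$,
\begin{equation}\label{eq:tree}
\Delta(h)=g+Rh-A^Ty\qquad\text{for } y_v:=P_v^T(g+Rh).
\end{equation}
These are the two results that we quote.

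\begin{fact}[Abraham and Neiman~\cite{AN}]\label{fact:tree}
Given a connected graph with positive lengths $r$, one can find in $O(m\log n\log\log n)$ time a spanning tree $T$ with $\sum_{a=(v,w)\in E}d_T(v,w)/r_a=O(m\log n\log\log n)$, where $d_T$ is the distance in $T$.\footnote{To allow parallel arcs, cut every arc into two halves at a new node and keep the arcs with both halves in the resulting tree. The term of an arc in the sum is at most the average of the terms of its halves.}
\end{fact}

\begin{fact}[Kelner et al.~{\cite[Section~5]{KOSZ}}]\label{fact:ds}
Given $T$ and $r$, and after $O(n\log n)$ preprocessing, one can maintain a vector $f$ on the tree arcs, initially zero, under the operations ``add $\alpha P_v$ to $f$'' and ``return $P_v^TRf$'' in $O(\log n)$ time each.
\end{fact}

For the tree of Fact~\ref{fact:tree}, let $L$ be the list that contains each arc $a\notin T$ exactly $\lceil\rho_a/r_a\rceil$ times. Since $\rho_a=r_a+d_T(v,w)$ for $a=(v,w)\notin T$, its length is $\tau=O(m\log n\log\log n)$.

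\subsection{The Method}

Algorithm~\ref{alg:path} works in rounds. During a round, $g$ and $R$ stay fixed and a circulation $h$ is built up by pushes. Each push makes one entry of $\Delta(h)$ zero. If the imbalance is small at the end, the round is \emph{accepted}, and otherwise it is discarded. We write $W:=1+\sum_a|c_a|u_a$. The integer $\lceil\sqrt m\,\rceil$ is found by counting.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{A connected network with $m\ge n$ in which $u/2$ is feasible.}
\Output{A feasible flow whose cost is within $1/2$ of the optimum.}
$x:=u/2$,\quad $t:=1/(10W)$,\quad $\eta:=1/(32\lceil\sqrt m\,\rceil)$\;
\While{$t<4m$}{
 Compute $g$, $r$, the tree $T$ of Fact~\ref{fact:tree} and the list $L$ of length $\tau$.\;
 Set $h:=0$ and draw $J$ uniformly from $\{0,1,\dots,50\tau-1\}$.\;
 \For{$j=1,\dots,J$}{
  Draw a uniformly random entry $a$ of $L$ and set $h:=h-\big(\Delta_a(h)/\rho_a\big)\chi_a$.\;
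 }
 \If{$\|\Delta(h)\|_x^2\le(1/50)^2$}{
  $x:=x+h$,\quad $t:=(1+\eta)t$\;
 }
}
\Return $x$\;
\caption{Combinatorial Path Following Algorithm}\label{alg:path}
\end{algorithm}

\subsection{Analysis}

We first show that a round never moves far and is likely to be accepted.

\begin{lemma}\label{lem:push}
A round that starts from a balanced pair always ends with $\|Rh\|_x\le1/5$, and it is accepted with probability at least $1/2$.
\end{lemma}

\begin{proof}
Fix $z=g-A^Ty$ with $\|z\|_x\le1/10$ and consider the energy $\Phi(h):=\|z+Rh\|_x^2$. Since $\chi_a$ is a circulation, $\chi_a^T(z+Rh)=\Delta_a(h)$, and so
\[
\Phi(h-\alpha\chi_a)=\Phi(h)-2\alpha\Delta_a(h)+\alpha^2\rho_a .
\]
A push on $a$ thus lowers $\Phi$ by exactly $\Delta_a(h)^2/\rho_a$. In particular $\Phi(h)\le\Phi(0)\le1/100$ throughout, which gives $\|Rh\|_x\le\|z+Rh\|_x+\|z\|_x\le1/5$.

Given $h$, the expected decrease of $\Phi$ in the next push is at least
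\[
\sum_{a\notin T}\frac{\rho_a}{\tau r_a}\cdot\frac{\Delta_a(h)^2}{\rho_a}=\frac{\|\Delta(h)\|_x^2}{\tau}.
\]
Imagine that the pushes go on forever, and let $h^j$ be the circulation after $j$ of them. As $\Phi\ge0$, all decreases together amount to at most $1/100$. Hence $\sum_{j\ge0}\Exp\|\Delta(h^j)\|_x^2\le\tau/100$. The index $J$ is independent of this sequence and uniform on $50\tau$ values, so $\Exp\|\Delta(h^J)\|_x^2\le1/5000$. By Markov's inequality, $\|\Delta(h^J)\|_x^2$ exceeds $1/2500$ with probability at most $1/2$.
\end{proof}

Next, we check that an accepted round keeps the invariant.

\begin{lemma}\label{lem:step}
Let $x$ be interior and let $h$ be a circulation with $\|Rh\|_x\le1/5$ and $\|\Delta(h)\|_x\le1/50$. Then the pair $(x',t'):=(x+h,(1+\eta)t)$ is balanced.
\end{lemma}

\begin{proof}
Primes mark the quantities that belong to $(x',t')$. From $\sum_ar_ah_a^2=\|Rh\|_x^2\le1/25$ we get $|h_a|\le\min\{p_a,q_a\}/5$. So $x'$ is interior, and $p'\le\frac65p$ and $q'\le\frac65q$. It follows that $\|\cdot\|_{x'}\le\frac65\|\cdot\|_x$.

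Let $\xi:=\beta'-\beta-Rh$ be the error of the linear estimate for the prices. Substituting $p'=p+h$ and $q'=q-h$ gives
\[
\xi_a=\frac{h_a^2}{q_a^2\,q'_a}-\frac{h_a^2}{p_a^2\,p'_a}.
\]
Both $1/p'_a$ and $1/q'_a$ are at most $\sqrt{r'_a}$. Hence $|\xi_a|\le r_ah_a^2\sqrt{r'_a}$, and $\|\xi\|_{x'}\le\sum_ar_ah_a^2\le1/25$. Also $(\beta'_a)^2\le r'_a$, so $\|\beta'\|_{x'}\le\sqrt m$.

Now $g'=(1+\eta)(g+Rh+\xi)-\eta\beta'$. With $y$ from~\eqref{eq:tree}, we obtain
\[
\big\|g'-(1+\eta)A^Ty\big\|_{x'}
=\big\|(1+\eta)(\Delta(h)+\xi)-\eta\beta'\big\|_{x'}
\le\frac{33}{32}\Big(\frac65\cdot\frac1{50}+\frac1{25}\Big)+\frac1{32}<\frac1{10}.\qedhere
\]
\end{proof}

Finally, balance for a large $t$ means that the cost is nearly optimal.

\begin{lemma}\label{lem:gap}
If $(x,t)$ is balanced, then $c^Tx\le c^Tx^*+2m/t$ for every feasible flow $x^*$.
\end{lemma}

\begin{proof}
Let $z=g-A^Ty$ satisfy $\|z\|_x\le1/10$. Then $|z_a|\le\sqrt{r_a}\le1/p_a+1/q_a$. The circulation $h:=x^*-x$ satisfies $-p\le h\le q$ and $z^Th=g^Th=t\,c^Th+\beta^Th$. Therefore
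\[
t\,c^T(x-x^*)=\beta^Th-z^Th\le\sum_{a\in E}\Big(\frac{|h_a|+h_a}{q_a}+\frac{|h_a|-h_a}{p_a}\Big).
\]
The term of $a$ equals $2h_a/q_a$ if $h_a\ge0$ and $2|h_a|/p_a$ otherwise, so it is at most $2$.
\end{proof}

\begin{theorem}\label{thm:path}
Algorithm~\ref{alg:path} returns a feasible flow whose cost is within $1/2$ of the optimum. With probability at least $1-e^{-\sqrt m}$, it takes $O(m^{3/2}\log(mW)\log^2n\log\log n)$ time.
\end{theorem}

\begin{proof}
At $x=u/2$ we have $\beta=0$ and $r_a=8/u_a^2$, so $\|g\|_x\le tW=1/10$ and the first pair is balanced. By Lemmas~\ref{lem:push} and~\ref{lem:step}, so are all later pairs. At the end $t\ge4m$, and Lemma~\ref{lem:gap} gives the first claim.

The algorithm stops after $N$ accepted rounds, where $N$ is the least integer with $(1+\eta)^N\ge40mW$. Thus $32\sqrt m\le N=O(\sqrt m\log(mW))$. Whatever happened before, each round is accepted with probability at least $1/2$. The probability of needing more than $4N$ rounds is therefore at most that of seeing fewer than $N$ heads in $4N$ fair coin tosses. By Hoeffding's inequality, this is at most $e^{-N/2}\le e^{-\sqrt m}$.

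It remains to implement a round. One traversal of $T$ yields all $P_v^Tg$ and hence all $\chi_a^Tg$. We store $h$ explicitly outside $T$ and by Fact~\ref{fact:ds} on $T$. Then adding a multiple of $\chi_a$ to $h$, evaluating $\chi_a^TRh$, and reading an entry of $h$ each take at most two tree operations. We obtain $\rho_a$ by evaluating $\chi_a^TRh$ for $h=\chi_a$, and we build $L$ by counting in $O(\tau)$ steps. Including the construction of $T$, a round takes $O((m+\tau)\log n)=O(m\log^2n\log\log n)$ time.
\end{proof}

\section{Initialization}\label{sec:init}

We now reduce an arbitrary instance to the setting of Section~\ref{sec:path}. With finite capacities, we may assume $\|b\|_\infty\le mU$, as the instance is infeasible otherwise.

If some capacities are infinite, we let $U$ denote the maximum of $\|b\|_\infty$ and the finite capacities. At a vertex of the flow polyhedron, the arcs that are strictly between their bounds form a forest. So no arc carries more than $B:=\|b\|_1+\sum_{u_a<\infty}u_a$ there. Replacing $\infty$ by $B+1$ therefore preserves feasibility, and it preserves the optimal cost if that is finite. A feasible instance is unbounded exactly if its uncapacitated arcs contain a negative cycle. We test this by solving a second instance on these arcs, with zero demands and unit capacities, and checking whether its optimal cost is negative. From now on, all capacities are finite.

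\subsection{Finding the Initial Flow}

Let $d:=b-Au/2$ be the demand that $u/2$ leaves unmet. Then $2d$ is integral and $\ones^Td=0$. Put $K:=\sum_{a\in E}|c_a|u_a$ and $M:=2K+1$. The network $G_1$ arises from $G$ by adding a node $o$ of demand $0$ and, for each $v\in V$, two \emph{star arcs} of cost $M$ with capacities
\[
u_{(o,v)}:=1+\max\{2d_v,0\},\qquad u_{(v,o)}:=1+\max\{-2d_v,0\}.
\]
At half capacity, these two arcs deliver exactly $d_v$ to $v$. So half of the capacity vector is a feasible flow in $G_1$. Moreover, $G_1$ is connected, has $n+1$ nodes and $m+2n$ arcs, and all its numbers are polynomial in $n\gamma$.

\subsection{Returning to the Input Network}

\begin{theorem}\label{thm:return}
Given a feasible flow $x$ of $G_1$ whose cost is within $1/2$ of the optimum of $G_1$, one can solve the instance $G$ in $O((m+n)\log(n\gamma))$ time.
\end{theorem}

\begin{proof}
Let $k\ge1$ be least with $2^k>6mM$. For each arc $a=(v,w)$ of $G$, round $x_a$ down to a multiple of $2^{-k}$ and send the difference from $v$ through $o$ to $w$. We ignore the capacities of the star arcs from here on. Then, for each $v$, lower the flows on $(o,v)$ and $(v,o)$ by equal amounts until one of them is zero. By conservation at $v$, the other is a multiple of $2^{-k}$. Since $|c_a|\le M$, the cost has risen by at most $3mM2^{-k}<1/2$. The rounding and the binary digits of all values are obtained by binary search, in $O(\log(n\gamma))$ operations per arc.

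Theorem~\ref{thm:round} now gives an integral flow $\hat x\ge0$ that meets all demands and respects the capacities of $G$. If it uses a star arc, we report that $G$ is infeasible. Otherwise we output it.

If $G$ is infeasible, then $\hat x$ must use a star arc, and the answer is right. If $G$ is feasible, let $x^*$ be an integral optimal flow of $G$. It is also feasible in $G_1$, so $c^T\hat x<c^Tx^*+1$. By integrality, $c^T\hat x\le c^Tx^*\le K$. One unit on a star arc would force $c^T\hat x\ge M-K>K$. Hence $\hat x$ uses no star arc and is an optimal flow of $G$.
\end{proof}

\section{Summary}

Given $G$, we build $G_1$, run Algorithm~\ref{alg:path} on it, and apply Theorem~\ref{thm:return} to the result. The answer is correct for all random choices, and every step uses only field operations and comparisons on rationals. The network $G_1$ has $O(m)$ arcs, at least $n$ of them, and its value of $W$ satisfies $\log(mW)=O(\log\gamma+\log n)$. By Theorem~\ref{thm:path}, the total time is
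\[
O\big(m^{3/2}(\log\gamma+\log n)\log^2n\,\log\log n\big)
\]
except with probability $e^{-\sqrt n}$. Infinite capacities cost one more such run. This proves Theorem~\ref{thm:main}.

\end{document}
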